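\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-Diagonalizable SPDEs With fBM]
{Maximum Likelihood Estimation for Non-Diagonalizable Stochastic Parabolic
Equations with Additive Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We estimate a drift parameter in a linear parabolic equation with additive
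noise that is white in space and fractional in time. The Hurst parameter is any
number in $(0,1)$, and the operators need not commute or be self-adjoint.
A strongly consistent and asymptotically normal estimator based on the first
$N$ Fourier coefficients exists if and only if a certain operator is not
Hilbert--Schmidt. For operators of definite orders, in particular for elliptic
operators with smooth variable coefficients, the exact maximum likelihood
estimator has these properties under the same condition, and it is efficient.
For general parabolic equations this is false: the maximum likelihood estimator
can be inconsistent at every value of the parameter.
\end{abstract}

\keywords{Asymptotic normality, efficiency, non-commuting operators,
parameter estimation, stochastic evolution equations.}
\subjclass[2020]{Primary 60H15; Secondary 62F12, 60G22}

\maketitle

\section{Introduction}

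A drift parameter of a non-degenerate finite-dimensional diffusion cannot be
recovered from one trajectory on a fixed time interval, because different values
of the parameter produce equivalent measures. For stochastic partial
differential equations the measures are often singular. The spectral method of
Huebner et al.\ \cite{HKR} and Huebner and Rozovskii \cite{HR} exploits this:
one observes $N$ Fourier coefficients of the solution, maximizes their
likelihood, and lets $N$ grow. See \cite{Ci} for a survey.

Cialenco, Lototsky and Posp\'{\i}\v{s}il \cite{CLP} applied the method to
\begin{equation}\label{eq}
du(t)+(\A_0+\theta\A_1)u(t)\,dt=dW^H(t),\quad 0<t\le T,\qquad u(0)=0,
\end{equation}
where $W^H=\sum_j w_j^Hh_j$, the $w_j^H$ are independent fractional Brownian
motions with Hurst parameter $H$, and $\{h_j\}$ is an orthonormal basis of a
Hilbert space $\bH$. They assume that $H\ge1/2$ and that the equation is
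diagonalizable: $\A_0h_j=\rho_jh_j$ and $\A_1h_j=\nu_jh_j$. With
$\mu_j=\rho_j+\theta\nu_j$, they show that the maximum likelihood estimator
(MLE) based on $u_j=(u,h_j)$, $j\le N$, is strongly consistent and
asymptotically normal if and only if $\sum_j\nu_j^2/\mu_j=\infty$.

The purpose of this paper is to find what remains true when both assumptions
are dropped. Diagonalizability is the serious one, since it fails for most
equations with variable coefficients. Without it, $u_1,\dots,u_N$ are dependent
and do not satisfy a closed system, and their log-likelihood is no longer
quadratic in $\theta$.

Let $\Lambda h_j=\lambda_jh_j$ be a reference operator such that
$\A_\theta=\A_0+\theta\A_1$ has the same domain as $\Lambda^{2m}$. Let $\Pi_N$
be the orthogonal projection on the span of $h_1,\dots,h_N$, and let
$\|\cdot\|_2$ be the Hilbert--Schmidt norm. The condition that replaces
$\sum_j\nu_j^2/\mu_j=\infty$ is
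\begin{equation}\label{C}
\|\A_1\Lambda^{-m}\|_2^2=\sum_{j\ge1}\lambda_j^{-2m}\|\A_1h_j\|^2=\infty .
\end{equation}
We study two estimators. One is the exact MLE $\widetilde\theta_N$ based on
$u_1,\dots,u_N$. The other, $\widehat\theta_N$, is given by the explicit formula
\eqref{est} and uses $\Pi_Nu$, $\Pi_N\A_0u$ and $\Pi_N\A_1u$. For a
diagonalizable equation it is the estimator of \cite{CLP}.

\begin{theorem}\label{main}
Let $H\in(0,1)$ and let \eqref{eq} be parabolic
{\rm(Definition \ref{def:par})}.
\begin{enumerate}
\item If \eqref{C} fails, then the distributions of $u$ for different $\theta$
are equivalent, and no consistent estimator exists. If \eqref{C} holds, then
they are mutually singular, $\widehat\theta_N$ is strongly consistent, and
$\sqrt{\Psi_N^\circ}\,(\widehat\theta_N-\theta)$ converges in distribution to
$\mathcal N(0,1)$, where
\begin{equation}\label{Psi0}
\Psi^\circ_N=\int_0^T(T-t)\,\|\Pi_N\A_1e^{-t\A_\theta}\|_2^2\,dt
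\end{equation}
does not depend on $H$. In this case there is also a strongly consistent and
asymptotically normal estimator that uses only $u_1,\dots,u_N$.
\item Suppose that the equation is diagonalizable or has definite orders
{\rm(Definition \ref{def:ord})}. Then $\widetilde\theta_N$ is strongly
consistent, asymptotically normal and efficient if and only if \eqref{C} holds.
\item There is a parabolic equation satisfying \eqref{C} for which
$\widetilde\theta_N$ does not converge to $\theta$ in probability, whatever the
true value $\theta$ is.
\end{enumerate}
\end{theorem}

Part (2) covers elliptic operators $\A_\theta$ of order $2m$ on a closed
$d$-dimensional manifold, and second-order operators in a bounded domain, with
arbitrary smooth coefficients. If $\A_1$ has order $m_1$, then \eqref{C} becomes
$m_1\ge m-d/2$, the condition of \cite{HR}. Part (3) shows that some hypothesis
beyond parabolicity is unavoidable in part (2).

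For fractional noise, the earlier results on \eqref{eq} as $N\to\infty$ that we
know of concern diagonalizable equations. Besides \cite{CLP}, there are the
minimum-contrast estimator of K\v{r}\'{\i}\v{z} \cite{Kr}, which allows all $H$,
and the least-squares estimator of K\v{r}\'{\i}\v{z} and
\v{S}nup\'arkov\'a \cite{KS}. For $H=1/2$, non-commuting operators were treated
by Huebner et al.\ \cite{HLR} through Galerkin approximations, and by Lototsky
and Rozovskii \cite{LR} through projection-based estimators on a compact
manifold. Our $\widehat\theta_N$ is a fractional version of the estimator in
\cite{LR}. These estimators do not maximize the likelihood of $u_1,\dots,u_N$,
and part (2) appears to be new for non-diagonalizable equations even when
$H=1/2$. Equivalence of measures for $H=1/2$ is studied in \cite{Pe,MR,PR}, and
the exact likelihood of a partially observed Ornstein--Uhlenbeck system with
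Brownian noise in \cite{GG}.

The restriction $H\ge1/2$ in \cite{CLP} comes from an explicit Laplace transform
due to Kleptsyna and Le Breton \cite{KLB}. We use instead the fact that the
Volterra operator of fractional Brownian motion is a fractional integral
composed with an isomorphism of $L_2(0,T)$. This goes back to \cite{DU}, and it
is used in \cite{X} for high-dimensional fractional Ornstein--Uhlenbeck
processes. The likelihood is analyzed by the method of Ibragimov and
Khasminskii \cite{IK}. The main new step is Lemma \ref{lm:key}, a two-sided
bound on the distance between the distributions of $(u_1,\dots,u_N)$ at any two
parameter values.

\section{Non-Diagonalizable Parabolic Equations with Additive FBM}

Let $\bH$ be a real Hilbert space with orthonormal basis $\{h_j,\ j\ge1\}$, and
let $\Lambda h_j=\lambda_jh_j$, where $\lambda_j\ge1$ and
$\lambda_j\to\infty$. Denote by $\bH^\gamma$ the completion of the span of the
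$h_j$ in the norm $\|\Lambda^\gamma\cdot\|$. Fix $m>0$, $T>0$, $H\in(0,1)$ and a
compact interval $\Theta$ with non-empty interior. For an operator, $\|\cdot\|$
is the operator norm, and $\langle\cdot,\cdot\rangle_2$ is the Hilbert--Schmidt
inner product. Constants in $\lesssim$ and $\asymp$ do not depend on the number
of modes or on the values of the parameter. Put
$$
\psi_N=\|\Pi_N\A_1\Lambda^{-m}\|_2^2 .
$$
This sequence is non-decreasing, and \eqref{C} means that $\psi_N\to\infty$.

\begin{definition}\label{def:par}
Equation \eqref{eq} is {\tt parabolic} if $\A_0$ and $\A_1\ne0$ are bounded from
$\bH^{2m}$ to $\bH$ and, for every $\theta\in\Theta$, the operator $-\A_\theta$
with domain $\bH^{2m}$ generates an analytic semigroup on $\bH$ and all $h_j$
lie in the domain of $\A_\theta^*$. It is {\tt diagonalizable} if, in addition,
every $h_j$ is an eigenvector of $\A_0$ and $\A_1$.
\end{definition}

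Parabolicity is assumed from now on. It implies that $\Pi_N\A_0$ and
$\Pi_N\A_1$ extend to bounded operators of finite rank, so $\psi_N<\infty$.
Under the hypotheses of \cite{CLP} one has $\mu_j\asymp\lambda_j^{2m}$ for large
$j$. The equations considered there are therefore included, and \eqref{C} is
the condition found there.

\begin{definition}\label{def:ord}
The equation has {\tt definite orders} if there are $d>0$ and $m_1\le2m$ such
that
\begin{enumerate}
\item[(O1)] the $\lambda_j$ are non-decreasing and $\lambda_j\asymp j^{1/d}$;
\item[(O2)] $\|\A_0^*v\|\lesssim\|\Lambda^{2m}v\|$ and
$\|\A_1v\|+\|\A_1^*v\|\lesssim\|\Lambda^{m_1}v\|$ on the span of the $h_j$;
\item[(O3)] $\psi_N\gtrsim\sigma_N:=\sum_{j\le N}\lambda_j^{2m_1-2m}$ for all
large $N$.
\end{enumerate}
\end{definition}

By (O1) and (O2), for $n\le N$,
\begin{equation}\label{ord}
\|\Pi_n\A_\theta\|\lesssim\lambda_n^{2m},\qquad
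\|\Pi_n\A_1(1-\Pi_N)\|\lesssim\lambda_n^{m_1},\qquad
n\lambda_n^{2m_1-2m}\lesssim\sigma_n .
\end{equation}
For the middle bound use the estimate of $\A_1^*$ if $m_1\ge0$, and that of
$\A_1$ if $m_1<0$. It follows that
$\psi_n\le\|\A_1\Pi_n\Lambda^{-m}\|_2^2+Cn\lambda_n^{2m_1-2m}\lesssim\sigma_n$.
Thus (O3) says that the order of $\A_1$ is not effectively smaller than $m_1$.
It gives $\psi_N\asymp\sigma_N$ for large $N$, and \eqref{C} becomes
$m_1\ge m-d/2$.

\begin{example}\label{ex}
(a) Let $\bH=L_2(\mathcal M)$ for a closed $d$-dimensional Riemannian manifold
$\mathcal M$, and let $\Lambda=(1-\boldsymbol\Delta)^{1/2}$. Let $\A_0,\A_1$ be
real classical pseudo-differential operators of order at most $2m$. Assume that
the principal symbol of $\A_\theta$, of degree $2m$, has positive real part for
all $\theta\in\Theta$, and that $\A_1$ has order $m_1$ and a principal symbol
$a$ that is not identically zero.

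(b) Let $\bH=L_2(\mathcal O)$ for a smooth bounded domain
$\mathcal O\subset\mathbb R^d$, let $\Lambda=(1-\boldsymbol\Delta)^{1/2}$ with
zero boundary conditions, and let $m=1$. Let $\A_0,\A_1$ be real differential
operators with coefficients in $C^\infty(\overline{\mathcal O})$. Assume that
every $\A_\theta$ is of second order with uniformly positive principal symbol,
and that $\A_1$ has order $m_1\in\{0,1,2\}$ and principal symbol $a\not\equiv0$.

In both cases the equation has definite orders. Parabolicity, (O1) and (O2) are
standard elliptic theory and Weyl's law. To check (O3), take an interior
coordinate cube of side $2\pi$ and a smooth $\varphi$ with compact support in
it, such that $\varphi a\not\equiv0$. Put $\varphi_k=\varphi e^{ik\cdot x}$,
$k\in\mathbb Z^d\setminus\{0\}$. Since
$\|\Lambda^m\sum c_k\varphi_k\|^2\lesssim\sum|k|^{2m}|c_k|^2$, we have
$$
\psi_N\gtrsim\sum_k|k|^{-2m}\|\Pi_N\A_1\varphi_k\|^2 .
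$$
On the cube, $\A_1\varphi_k=a(x,k)\varphi_k+O(|k|^{m_1-1})$. Hence
$\|\A_1\varphi_k\|\gtrsim|k|^{m_1}$ for all large $k$ in some open cone. On the
other hand,
$$
\|(1-\Pi_N)\A_1\varphi_k\|\le\lambda_N^{-1}\|\Lambda\A_1\varphi_k\|
\lesssim\lambda_N^{-1}|k|^{m_1+1}.
$$
Summing over the large $k$ in the cone with $|k|\le c\lambda_N$, for a small
$c$, gives (O3).
\end{example}

Let $\X=L_2((0,T);\bH)$. Operators on $\bH$ and operators on $L_2(0,T)$ act on
$\X$, and the two kinds commute. An operator $Y$ is {\em causal} if, for every
$t$, the restriction of $Yf$ to $(0,t)$ depends only on that of $f$. The kernel
of a causal Hilbert--Schmidt operator vanishes above the diagonal, so
\begin{equation}\label{causal}
\langle Y_1,Y_2^*\rangle_2=0\quad\text{if $Y_1,Y_2$ are causal and
Hilbert--Schmidt.}
\end{equation}
Put $L_\theta=\partial_t+\A_\theta$ and
$G_\theta f(t)=\int_0^te^{-(t-s)\A_\theta}f(s)\,ds$. Let $G$ be the same
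integral operator with $\Lambda^{2m}$ in place of $\A_\theta$. By de Simon's
theorem \cite{dS}, $L_\theta$ is an isomorphism from
$$
\{f\in L_2((0,T);\bH^{2m}):\ \partial_tf\in\X,\ f(0)=0\}
$$
onto $\X$, with inverse $G_\theta$. The bounds are uniform in $\theta$, because
$L_\theta$ is norm-continuous on the compact set $\Theta$.

\begin{lemma}\label{lm:mr}
If $Y$ is bounded from $\bH^{2m}$ to $\bH$, then
$$
\|YG_\theta\|\lesssim\|Y\Lambda^{-2m}\|,\qquad
\|YG_\theta\|_2\asymp\|Y\Lambda^{-m}\|_2 ,
$$
and the same is true for $G$.
\end{lemma}

\begin{proof}
The first bound holds because $\Lambda^{2m}G_\theta$ is bounded. Next,
$G_\theta=GU_\theta$, where $U_\theta=(\partial_t+\Lambda^{2m})G_\theta$ and its
inverse are uniformly bounded on $\X$. If $g_j$ denotes convolution with
$\exp(-\lambda_j^{2m}t)$ on $L_2(0,T)$, then
$\|YG\|_2^2=\sum_j\|Yh_j\|^2\|g_j\|_2^2$ and
$\|g_j\|_2^2\asymp\lambda_j^{-2m}$.
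\end{proof}

Let $\xi$ be a white noise (isonormal Gaussian process) on $\X$, and let
$w_j(t)=\xi(1_{(0,t)}\otimes h_j)$. For bounded $Y$, write $Y\xi$ for the family
$f\mapsto\xi(Y^*f)$. It is a random element of $\X$ when $Y$ is
Hilbert--Schmidt. By Lemma \ref{lmA1} we can take
$$
W^H=\mathcal IS\xi,\qquad \mathcal If(t)=\int_0^Tk_t(s)f(s)\,ds,\qquad
k_t(s)=c_H(t-s)^{H-1/2}1_{s<t},
$$
where $S$ and $S^{-1}$ are bounded causal operators on $L_2(0,T)$. The
fractional integral $\mathcal I$ is injective, so the $k_t$ span a dense subspace
of $L_2(0,T)$. It also commutes with $\partial_tG_\theta=1-\A_\theta G_\theta$.
Therefore the mild solution $u=W^H-\A_\theta G_\theta W^H$ of \eqref{eq} is
$u=\mathcal I\,\partial_tG_\theta S\xi$, that is,
\begin{equation}\label{sol}
(u(t),v)=\xi\big((\partial_tG_\theta S)^*(k_t\otimes v)\big),\qquad v\in\bH .
\end{equation}
These processes have continuous versions, and
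$$
u_j(t)+\int_0^t(u(s),\A_\theta^*h_j)\,ds=w_j^H(t).
$$
Let $\mathbf P^\theta_N$ be the distribution of $(u_1,\dots,u_N)$, and
$\mathbf P^\theta_\infty$ that of the whole sequence.

\section{The Explicit Estimator and its Properties}

The analysis rests on the causal operators
$$
B_\theta=S^{-1}\A_1G_\theta S .
$$
By Lemma \ref{lm:mr} they are uniformly bounded, and
\begin{equation}\label{Psi}
\Psi_N(\theta):=\|\Pi_NB_\theta\|_2^2\asymp\psi_N .
\end{equation}
Since $G_\theta=G-G_\theta(\A_\theta-\Lambda^{2m})G$, we also have
\begin{equation}\label{col}
B_\theta\Pi_n=S^{-1}\A_1\Pi_nGS
-B_\theta\,S^{-1}(\A_\theta-\Lambda^{2m})\Pi_nGS ,
\end{equation}
so $B_\theta\Pi_n$ is Hilbert--Schmidt as well.

For $\theta,\theta'\in\Theta$ write $\eps=\theta'-\theta$, $B=B_\theta$,
$B'=B_{\theta'}$, and
$$
\R=B'+B'^*-\eps B'B'^* .
$$
Let $P_N$ be the orthogonal projection in $\X$ with the same kernel as
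$\Pi_NG_\theta S$, and let $P_\infty=1$.

\begin{lemma}\label{lm:red}
Let $N\le\infty$. Up to a linear transformation that does not depend on
$\theta'$, the observation of $(u_j)_{j\le N}$ under $\mathbf P_N^{\theta'}$ is
the observation of a centered Gaussian family on $P_N\X$ with covariance
operator $P_N(1-\eps\R)P_N$. The operators $1-\eps\R$ and their inverses are
uniformly bounded. Moreover, $B'=B-\eps BB'$ and
\begin{equation}\label{dual}
\langle\Pi_n\R,\Pi_nB\rangle_2=\Psi_n(\theta'),\qquad n\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $V=S^{-1}L_\theta G_{\theta'}S$. Then
$$
V=1-\eps B',\qquad V^{-1}=1+\eps B,\qquad G_{\theta'}S=G_\theta SV,\qquad
B'=BV=VB .
$$
By \eqref{sol}, under $\theta'$ the variable $u_j(t)$ is the value of $V\xi$ at
the vector $(\partial_tG_\theta S)^*(k_t\otimes h_j)$. For $j\le N$ and $t\le T$
these vectors span a dense subspace of $P_N\X$. The covariance of $V\xi$ is
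$VV^*=1-\eps\R$. This proves everything except \eqref{dual}.

We have $\R=(B'+B^*)V^*$, and $\Pi_nB'$, $\Pi_nB^*$ are Hilbert--Schmidt. Hence
$$
\langle\Pi_n\R,\Pi_nB\rangle_2=\langle\Pi_n(B'+B^*),\Pi_nBV\rangle_2
=\langle\Pi_nB'+(B\Pi_n)^*,\Pi_nB'\rangle_2,
$$
and \eqref{dual} follows from \eqref{causal}.
\end{proof}

\begin{theorem}\label{th:dich}
Let $\theta\ne\theta'$. The measures $\mathbf P^\theta_\infty$ and
$\mathbf P^{\theta'}_\infty$ are singular if \eqref{C} holds, and equivalent
otherwise. In the second case no estimator is consistent at both $\theta$ and
$\theta'$.
\end{theorem}

\begin{proof}
By Lemma \ref{lm:red} and the Feldman--H\'ajek theorem, the measures are
equivalent if $\R$ is Hilbert--Schmidt and singular otherwise. If \eqref{C}
fails, then $B'$ is Hilbert--Schmidt by \eqref{Psi}, and so is $\R$. If
$\|\R\|_2<\infty$, then \eqref{Psi} and \eqref{dual} give
$\psi_n\lesssim\|\R\|_2\psi_n^{1/2}$, so \eqref{C} fails. Finally, equivalent
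measures give the same limits in probability.
\end{proof}

To construct the estimator, apply $(\mathcal IS)^{-1}$ to the observed paths.
For $i=0,1$ put
$$
Z_j(t)=\int_0^t\big((\mathcal IS)^{-1}u_j\big)(s)\,ds,\qquad
Q_{ij}=(\mathcal IS)^{-1}\int_0^{\,\cdot}(u(s),\A_i^*h_j)\,ds .
$$
Here $(\mathcal IS)^{-1}$ is tested against $f\in L_2(0,T)$ by approximating
$(S^{-1})^*f$ by linear combinations of the $k_t$, which does not involve
$\theta$. By \eqref{sol}, $Q_{ij}=(S^{-1}\A_iG_\theta S\xi,h_j)$. This is an
adapted square-integrable process, and
$$
dZ_j=-(Q_{0j}+\theta Q_{1j})\,dt+dw_j .
$$
For $N$ so large that $\psi_N>0$, define
\begin{equation}\label{est}
\widehat\theta_N=-\frac{\sum_{j\le N}\int_0^TQ_{1j}\,(dZ_j+Q_{0j}\,dt)}
{\sum_{j\le N}\int_0^TQ_{1j}^2\,dt}.
\end{equation}
The map $\theta\mapsto\Pi_N\A_iG_\theta$ is continuous in the Hilbert--Schmidt
norm. So the approximations defining $Z_j$, $Q_{ij}$ and the It\^o integrals
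converge in the mean uniformly in $\theta$, and passing to a subsequence gives
one statistic that serves for all $\theta$. If the equation is diagonalizable,
then $Q_{0j}$ and $Q_{1j}$ are functionals of $u_j$, and by Girsanov's theorem
\eqref{est} maximizes the likelihood over $\mathbb R$, as in \cite{CLP}.

\begin{theorem}\label{th:expl}
Let $\theta\in\Theta$. Then $\widehat\theta_N\to\theta$ with probability one if
and only if \eqref{C} holds. In that case $\Psi_N/\Psi_N^\circ\to1$ and
\begin{equation}\label{BE}
\sup_x\Big|\PP\big(\sqrt{\Psi_N}\,(\widehat\theta_N-\theta)\le x\big)
-\Phi(x)\Big|\lesssim\Psi_N^{-1/2},
\end{equation}
where $\Psi_N=\Psi_N(\theta)$ and $\Phi$ is the standard normal distribution
function.
\end{theorem}

\begin{proof}
Let $q(K)$ be the centered quadratic form in $\xi$ with operator $K$ (see the
Appendix). Since $\Pi_NB$ is causal,
$$
\widehat\theta_N-\theta=-\frac{X_N}{Y_N},\qquad X_N=q(\Pi_NB),\qquad
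Y_N=\Psi_N+q(B^*\Pi_NB),
$$
and $\E X_N^2=\Psi_N$. If \eqref{C} fails, then $X_N$ and $Y_N$ converge in mean
square and the limit of $X_N$ is not zero, so there is no consistency. If
\eqref{C} holds, then Lemma \ref{lmA2}(b), applied to $\Pi_NB$ and to
$B^*\Pi_NB$, gives $X_N/\Psi_N\to0$ and $Y_N/\Psi_N\to1$ with probability one.

The event in \eqref{BE} is $\{q(K_x)\le x\}$, where
$$
K_x=-\tfrac12\Psi_N^{-1/2}(\Pi_NB+B^*\Pi_N)-x\Psi_N^{-1}B^*\Pi_NB .
$$
By \eqref{causal}, the standard deviation $s_x=\sqrt2\|K_x\|_2$ of $q(K_x)$
satisfies $|s_x-1|\lesssim|x|\Psi_N^{-1/2}$. For $|x|\le c\Psi_N^{1/2}$ with $c$
small we thus have $|s_x-1|\le1/2$ and $\|K_x\|\lesssim\Psi_N^{-1/2}$. Lemma
\ref{lmA2}(a) and the bound
$|\Phi(x/s_x)-\Phi(x)|\lesssim|s_x-1|\,|x|e^{-x^2/5}$ give \eqref{BE} for these
$x$. The remaining $x$ follow by monotonicity.

It remains to compare $\Psi_N=\|S^{-1}C_NS\|_2^2$ with
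$\Psi_N^\circ=\|C_N\|_2^2$, where $C_N=\Pi_N\A_1G_\theta$. Let $\mathcal J$ be
time reversal on $(0,T)$. Each matrix entry $r$ of $C_N$ is a scalar
convolution, so $r^*=\mathcal Jr\mathcal J$. Therefore
$\|C_N(S-1)\|_2=\|\mathcal J(S^*-1)\mathcal JC_N\|_2$, and it is enough to prove
$\|EC_N\|_2^2=o(\psi_N)$ for $E=S^{-1}-1$ and for
$E=\mathcal J(S^*-1)\mathcal J$. As in Lemma \ref{lm:mr},
$$
\|EC_N\|_2^2\lesssim\sum_j\|\Pi_N\A_1h_j\|^2\|Eg_j\|_2^2,\qquad
\lambda_j^{2m}\|Eg_j\|_2^2=\int_0^T\|Ef_{j,s}\|^2ds,
$$
where $f_{j,s}(t)=\lambda_j^m\exp(-\lambda_j^{2m}(t-s))1_{t>s}$. For fixed
$s\in(0,T)$ the functions $f_{j,s}$ have norm at most one, tend weakly to zero,
and concentrate at $s$. By Lemma \ref{lmA1}, $E1_{[\delta,T-\delta]}$ is compact
for every $\delta>0$, so $Ef_{j,s}\to0$. Dominated convergence gives
$\|Eg_j\|_2^2=o(\lambda_j^{-2m})$. Hence, for every $\eta>0$,
$\|EC_N\|_2^2\le C_\eta+\eta\psi_N$, and the claim follows.
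\end{proof}

For a diagonalizable equation satisfying \eqref{C},
$\Psi_N^\circ\sim\frac T2\sum_{J\le j\le N}\nu_j^2/\mu_j$, where $J$ is such that
$\mu_j>0$ for $j\ge J$. Thus the theorem of \cite{CLP} holds for every
$H\in(0,1)$.

\begin{corollary}\label{cor:N}
If \eqref{C} holds, then there are integers $n(N)\to\infty$ and estimators
$\overline\theta_N$, depending only on $u_1,\dots,u_N$, such that, for every
$\theta\in\Theta$, $\overline\theta_N\to\theta$ with probability one and
$(\Psi^\circ_{n(N)})^{1/2}(\overline\theta_N-\theta)\to\mathcal N(0,1)$ in
distribution.
\end{corollary}

\begin{proof}
For $n\le N$, replace $\A_i$ by $\A_i\Pi_N$ in the definition of
$\widehat\theta_n$. The resulting statistic $\widehat\theta_{n,N}$ depends only
on $u_1,\dots,u_N$. Since $\|\Pi_n\A_i(1-\Pi_N)\Lambda^{-m}\|_2\to0$ as
$N\to\infty$, Lemma \ref{lm:mr} shows that its numerator and denominator
converge in $L_1$ to those of $\widehat\theta_n$, uniformly in $\theta$. Choose
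increasing $N_n$ for which both errors are at most $2^{-n}$. Then, with
probability one,
$\widehat\theta_{n,N_n}-\theta=-(X_n+o(1))/(Y_n+o(1))$. Put $n(N)=n$ and
$\overline\theta_N=\widehat\theta_{n,N_n}$ for $N_n\le N<N_{n+1}$.
\end{proof}

\section{The Maximum Likelihood Estimator and its Properties}

We first compare $P_N$ with $\Pi_N$. The operator
$$
S^{-1}L_\theta\Pi_NG_\theta S=\Pi_N+E_N,\qquad
E_N=S^{-1}[\A_\theta,\Pi_N]G_\theta S,
$$
is idempotent and has the same kernel as $P_N$. Therefore
\begin{equation}\label{proj}
\Pi_N(1-P_N)=-E_N(1-P_N),\qquad P_N(1-\Pi_N)=P_NE_N .
\end{equation}
It follows that $P_N-\Pi_N=P_NE_N+(1-P_N)E_N^*$, and by Lemma \ref{lm:mr}
\begin{equation}\label{PPi}
\|P_N-\Pi_N\|_2\lesssim\|[\A_\theta,\Pi_N]\Lambda^{-m}\|_2<\infty .
\end{equation}
So, for fixed $N$, $\|P_NB'\|_2$ is bounded in $\theta'$. By Lemma \ref{lm:red},
$\theta'\mapsto\eps P_N\R P_N$ is Lipschitz in the Hilbert--Schmidt norm. By
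Lemma \ref{lmA3}, the measures $\mathbf P_N^\theta$, $\theta\in\Theta$, are
equivalent, and the log-likelihood has a version that is continuous on
$\Theta$. The MLE $\widetilde\theta_N$ is any measurable point of maximum of
this function. The Fisher information is
$$
I_N(\theta)=\tfrac12\|P_N(B+B^*)P_N\|_2^2 .
$$

\begin{lemma}\label{lm:key}
Suppose that the equation is diagonalizable or has definite orders. Then, for
all large $N$ and all $\theta,\theta'\in\Theta$,
$$
\|P_NB'\|_2^2\lesssim\psi_N,\qquad\|P_N\R P_N\|_2^2\asymp\psi_N .
$$
In particular, $I_N(\theta)\asymp\psi_N$.
\end{lemma}

\begin{proof}
Note that $\|P_N\R P_N\|_2\lesssim\|P_NB'\|_2$. In the diagonalizable case
$E_N=0$, $P_N=\Pi_N$ commutes with $\R$, and the lemma follows from \eqref{Psi}
and \eqref{dual}. Assume now that the equation has definite orders.

{\em Step 1.} If an operator $Y$ on $\X$ satisfies $\|Y\|\lesssim\delta$ and
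$\|Y\|_2^2\lesssim\delta^2n\lambda_n^{2m}$, then
\begin{equation}\label{interp}
\|YB'\|_2+\|YB'^*\|_2+\|Y\R\|_2\lesssim\delta\sigma_n^{1/2}.
\end{equation}
Indeed, write
$$
B'=S^{-1}\A_1\Pi_nG_{\theta'}S+S^{-1}\A_1(1-\Pi_n)G_{\theta'}S .
$$
By Lemma \ref{lm:mr} and (O2), the first term has Hilbert--Schmidt norm
$\lesssim\sigma_n^{1/2}$, and the second has operator norm
$\lesssim\lambda_n^{m_1-2m}$. So $\|YB'\|_2$ and $\|YB'^*\|_2$ are
$\lesssim\|Y\|\sigma_n^{1/2}+\|Y\|_2\lambda_n^{m_1-2m}$. Now use the last bound
in \eqref{ord} and the identity $\R=B'(1-\eps B'^*)+B'^*$.

Apply \eqref{interp} with $\delta=1$ and
$Y^*=S^{-1}(\A_{\theta'}-\Lambda^{2m})\Pi_nGS$. By \eqref{col} this gives
\begin{equation}\label{col2}
\|B'\Pi_n\|_2\lesssim\sigma_n^{1/2},\qquad
\|\Pi_n\R\|_2\lesssim\|\Pi_nB'\|_2+\|B'\Pi_n\|_2\lesssim\sigma_n^{1/2}.
\end{equation}

{\em Step 2: the upper bound.} We have
$$
[\A_\theta,\Pi_N]=(1-\Pi_N)\A_\theta\Pi_N-\Pi_N\A_\theta(1-\Pi_N).
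$$
After multiplication by $\Lambda^{-m}$ on the right, each term has rank at most
$N$ and norm $\lesssim\lambda_N^m$. By \eqref{PPi}, the operator $Y=P_N-\Pi_N$
satisfies the hypothesis of Step 1 with $n=N$ and $\delta=1$. Hence
$\|P_NB'\|_2\le\|\Pi_NB'\|_2+\|YB'\|_2\lesssim\sigma_N^{1/2}$.

{\em Step 3: the lower bound.} Let $n\le N$ and
$\delta=(\lambda_n/\lambda_N)^m$. From \eqref{proj} and the definition of $P_N$,
\begin{align*}
\Pi_n(1-P_N)&=S^{-1}\Pi_n\A_\theta(1-\Pi_N)G_\theta S\,(1-P_N),\\
\Pi_nB(1-P_N)&=S^{-1}\Pi_n\A_1(1-\Pi_N)G_\theta S\,(1-P_N).
\end{align*}
Lemma \ref{lm:mr} and \eqref{ord} give
\begin{equation}\label{leak}
\begin{gathered}
\|\Pi_n(1-P_N)\|\lesssim\delta^2,\qquad
\|\Pi_n(1-P_N)\|_2^2\lesssim\delta^2n\lambda_n^{2m},\\
\|\Pi_nB(1-P_N)\|_2^2\lesssim n\lambda_n^{2m_1}\lambda_N^{-2m}
\lesssim\delta^2\sigma_n .
\end{gathered}
\end{equation}
Substituting $\R=P_N\R P_N+\R(1-P_N)+(1-P_N)\R P_N$ in \eqref{dual}, we get
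\begin{multline*}
\Psi_n(\theta')\le\|P_N\R P_N\|_2\|\Pi_nB\|_2
+\|\Pi_n\R\|_2\|\Pi_nB(1-P_N)\|_2\\
+\|\Pi_n(1-P_N)\R\|_2\|\Pi_nB\|_2 .
\end{multline*}
By \eqref{interp}, \eqref{col2} and \eqref{leak}, the last two terms are
$\lesssim\delta\sigma_n$. With (O3) this yields, for large $n$,
$$
c\,\sigma_n\le C\sigma_n^{1/2}\|P_N\R P_N\|_2+C\delta\sigma_n .
$$
Take $n=\lfloor N/K\rfloor$. By (O1), the constant $K$ can be chosen so that
$C\delta\le c/2$, and then $\sigma_n\asymp\sigma_N\asymp\psi_N$.
\end{proof}

\begin{theorem}\label{th:mle}
Suppose that the equation is diagonalizable or has definite orders. Then
$\widetilde\theta_N\to\theta$ with probability one for every interior point
$\theta$ of $\Theta$ if and only if \eqref{C} holds. In that case, for every
such $\theta$ and $I_N=I_N(\theta)$, there are random variables $\zeta_N$
converging in distribution to $\mathcal N(0,1)$ such that, for each
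$x\in\mathbb R$,
\begin{equation}\label{LAN}
\ln\frac{d\mathbf P_N^{\theta+x/\sqrt{I_N}}}{d\mathbf P_N^\theta}
=x\zeta_N-\frac{x^2}2+o_{\PP}(1),\qquad
\sqrt{I_N}\,(\widetilde\theta_N-\theta)=\zeta_N+o_{\PP}(1).
\end{equation}
Thus the model is locally asymptotically normal and $\widetilde\theta_N$ is
efficient in the sense of H\'ajek and Le Cam. All moments of
$\sqrt{I_N}(\widetilde\theta_N-\theta)$ converge to those of $\mathcal N(0,1)$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{th:dich}. Assume \eqref{C}, and put
$y_N(s)=(d\mathbf P_N^s/d\mathbf P_N^\theta)^{1/2}$. Lemmas \ref{lm:red},
\ref{lm:key} and \ref{lmA3}(a), applied to the pairs $(\theta,s)$ and $(s,s')$,
give for large $N$
\begin{equation}\label{hell}
\E\,y_N(s)\le e^{-c\psi_N(s-\theta)^2},\qquad
\E|y_N(s)-y_N(s')|^2\lesssim\psi_N|s-s'|^2 .
\end{equation}

Let $\eps=x/\sqrt{I_N}$. Since $B'=B-\eps BB'$, Lemma \ref{lm:key} implies
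$$
\|\eps P_N\R P_N-\eps P_N(B+B^*)P_N\|_2\lesssim\eps^2\psi_N^{1/2}\to0 .
$$
The operator $\Delta_N=-I_N^{-1/2}P_N(B+B^*)P_N$ satisfies $\|\Delta_N\|_2^2=2$
and $\|\Delta_N\|\to0$. So Lemmas \ref{lmA3}(b) and \ref{lmA2}(a) give the first
relation in \eqref{LAN}, with $\zeta_N=q(\Delta_N)/2$. The second relation and
the convergence of moments follow from \eqref{hell} and Lemma \ref{lmA4},
applied to $x\mapsto y_N(\theta+x/\sqrt{I_N})$.

Strong consistency needs a maximal inequality, because $\psi_N$ may grow
slowly. Let $J\subset\Theta$ be a non-degenerate closed interval that does not
contain $\theta$. Put $a_N=\int_Jy_N$ and $b_N=[y_N]_J^2$, with the seminorm
from \eqref{GRR}. For each $s$ the sequence $y_N^2(s)$ is a martingale in $N$.
The function $\sqrt z$ is concave and $(\sqrt z-\sqrt{z'})^2$ is jointly convex,
so $a_N$ is a supermartingale and $b_N$ is a submartingale. By \eqref{hell},
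$\E a_N\lesssim e^{-c_J\psi_N}$ and $\E b_N\lesssim\psi_N$. Doob's inequalities
on the set $\{N:2^k\le\psi_N<2^{k+1}\}$ give
$$
\PP(\max a_N>2^{-9k})\lesssim2^{9k}e^{-c_J2^k},\qquad
\PP(\max b_N>4^k)\lesssim2^{-k}.
$$
By the Borel--Cantelli lemma and \eqref{GRR} with $h=2^{-8k}$, with probability
one $\max_Jy_N\lesssim2^{-k}$ on this set for all large $k$. Since
$y_N(\theta)=1$, eventually $\widetilde\theta_N\notin J$. The complement of a
small open interval around $\theta$ consists of two such intervals $J$.
\end{proof}

In the diagonalizable case $I_N=\Psi_N$ by \eqref{causal}. On a closed manifold
this remains true asymptotically. The additional observations used by
$\widehat\theta_N$ then bring no gain, and the asymptotic variance of the MLE
does not depend on $H$.

\begin{corollary}\label{cor:man}
In Example {\rm\ref{ex}(a)} with $m_1\ge m-d/2$, we have
$I_N/\Psi_N^\circ\to1$.
\end{corollary}

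\begin{proof}
If $\A$ is a pseudo-differential operator of order $r$, then so is
$[\Lambda,\A]$. Since $(\Lambda-\lambda_j)\A h_j=[\Lambda,\A]h_j$,
$$
\|(1-\Pi_N)\A h_j\|\lesssim\lambda_j^r(1+\lambda_N-\lambda_j)^{-1},\qquad j\le N.
$$
By Weyl's law, for each fixed $L$ only $o(N)$ indices $j\le N$ have
$\lambda_N-\lambda_j\le L$. Taking $\A=\A_\theta,\A_\theta^*,\A_1^*$ we obtain
$$
\|[\A_\theta,\Pi_N]\Lambda^{-m}\|_2^2=o(N\lambda_N^{2m}),\qquad
\|\Pi_N\A_1(1-\Pi_N)\Lambda^{-m}\|_2^2=o(\sigma_N).
$$
Put $D=P_N-\Pi_N$. Then $\|D\|_2^2=o(N\lambda_N^{2m})$ by \eqref{PPi}, and
$\|\Pi_NB(1-P_N)\|_2^2=o(\sigma_N)$ as in Step 3 above.

Let $s=2m-m_1$. The operators $\Lambda^sB$ and $B\Lambda^s$ are bounded. For the
second one, note that $\Lambda^{-s}G_\theta\Lambda^s$ is the solution operator
of $\Lambda^{-s}\A_\theta\Lambda^s$, which has the same principal symbol as
$\A_\theta$. Insert $1=\Pi_n+(1-\Pi_n)$ after $D$, with $n=\lfloor N/K\rfloor$.
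Since $D\Pi_n=-(1-P_N)\Pi_n$, the bounds \eqref{col2} and \eqref{leak} give
$$
\|DB\|_2+\|DB^*\|_2\lesssim\delta^2\sigma_n^{1/2}+\|D\|_2\lambda_n^{-s}
\lesssim(\delta^2+o(1))\,\sigma_N^{1/2}.
$$
As $K$ is arbitrary, the left side is $o(\sigma_N^{1/2})$. So, up to errors of
this order in the Hilbert--Schmidt norm, $P_N(B+B^*)P_N$ equals
$\Pi_N(B+B^*)\Pi_N$, and $\Pi_NB\Pi_N$ equals $\Pi_NB$. By \eqref{causal},
$I_N\sim\|\Pi_NB\Pi_N\|_2^2\sim\Psi_N$, and Theorem \ref{th:expl} completes the
proof.
\end{proof}

We now show that (O3) cannot be omitted. The idea is that feedback through
unobserved modes can make the distribution of the observed modes depend on
$\theta$ through prescribed polynomials of high degree.

\begin{theorem}\label{th:counter}
Let $H\in(0,1)$, $\lambda_j=j$, $m=1$ and $\Theta=[-1,1]$. There is a parabolic
equation that satisfies \eqref{C}, {\rm(O1)} and {\rm(O2)} with $d=1$, $m_1=2$,
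and for which $\widetilde\theta_N$ is not consistent in probability at any
$\theta\in\Theta$.
\end{theorem}

\begin{proof}
We take $\A_\theta h_j=j^2h_j$ outside a sequence of disjoint finite blocks of
indices.

{\em One block.} Fix $K\ge2$ and distinct points $b_1,\dots,b_K\in[3/4,1]$. Put
$$
p_i(\theta)=\Big(\frac{\theta+1}{b_i+1}\Big)^{R}
\prod_{l\ne i}\frac{\theta-b_l}{b_i-b_l},\qquad i\le K,
$$
with $R$ so large that $|p_i|\le K^{-2}$ on $[-1,1/2]$. Then
$p_i(b_l)=1_{i=l}$. With $r=R+K-1$ we can write
$p_i(\theta)=\kappa_i\prod_{l=1}^r\frac14(\theta-a_{il})$, where
$|a_{il}|\le1$.

The block consists of the $K(r+1)$ basis vectors following $h_n$, where $n$ is
large. Label them $e_{il}$, $1\le i\le K$, $0\le l\le r$, so that
$e_{10},\dots,e_{K0}$ come first. Let $\mu=n^2$, let $g$ be convolution with
$e^{-\mu t}$, and put $\chi=\mu S^{-1}gS$. Then $\|\chi\|\lesssim1$. Also
$\|\chi^l\|_2^2\asymp\mu$ for each fixed $l\ge1$, because $(\mu g)^l$ has kernel
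$\mu^lt^{l-1}e^{-\mu t}/(l-1)!$. On the block set
$\A_\theta=\mu(1-\mathsf N_\theta)$, where
$$
\mathsf N_\theta e_{i,l-1}=\tfrac14(\theta-a_{il})e_{il}\quad(1\le l\le r),
\qquad \mathsf N_\theta e_{ir}=\epsilon_ie_{i0},\qquad
\epsilon_i=\frac{\kappa_i}{\|\chi^{r+1}\|_2}.
$$
For large $n$ we have $\|\mathsf N_\theta\|\le1/2$ and $K(r+1)\le n$. So on the
block $\A_\theta$ and $\A_\theta^*$ are comparable to $\Lambda^2$, and the
numerical range lies in the sector $|\arg z|\le\pi/6$. Any equation built from
infinitely many such blocks is therefore parabolic and satisfies (O1) and (O2).
It satisfies \eqref{C} because $\|\A_1e_{i0}\|=\mu/4$.

On the block, $G_\theta S=gS(1-\chi\mathsf N_\theta)^{-1}$. By \eqref{sol},
observing $(u,e_{i0})$ is the same as observing the $e_{i0}$-component $\eta_i$
of $(1-\chi\mathsf N_\theta)^{-1}\xi$. Eliminating the other components gives
$$
\eta_i=(1-p_i(\theta)F)^{-1}\Big(\xi_{i0}
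+\epsilon_i\sum_{l=1}^r\pi_{il}(\theta)\chi^{r+1-l}\xi_{il}\Big).
$$
Here $F=\chi^{r+1}/\|\chi^{r+1}\|_2$,
$\pi_{il}(\theta)=\prod_{l'>l}\frac14(\theta-a_{il'})$, and $\xi_{il}$ are the
components of $\xi$. Both $\|F\|$ and $\epsilon_i^2\|\chi\|_2$ are
$O(\mu^{-1/2})$. Hence the $\eta_i$ are independent, with covariance operators
$$
1+p_i(\theta)(F+F^*)+O(\mu^{-1/2}).
$$
The remainder and its derivative in $\theta$ are estimated here in the
Hilbert--Schmidt norm, uniformly on $\Theta$. By \eqref{causal},
$\|F+F^*\|_2^2=2$.

Let $\mathbf Q_0$ be the measure under which $\eta_1,\dots,\eta_K$ are
independent white noises, and let $\ell_n$ be their log-likelihood relative to
$\mathbf Q_0$. Lemma \ref{lmA3}(a) and Kolmogorov's criterion show that
$e^{\ell_n/2}$ is tight in $C(\Theta)$ under $\mathbf Q_0$. Lemmas
\ref{lmA3}(b) and \ref{lmA2}(a) identify the limit: as $n\to\infty$, $\ell_n$
converges in distribution in $C(\Theta)$ to
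$$
\ell(\theta)=\sum_{i\le K}\big(p_i(\theta)\zeta_i-\tfrac12p_i^2(\theta)\big),
$$
with independent standard normal $\zeta_i$. We have
$$
\max_\Theta\ell-\max_{[-1,1/2]}\ell\ \ge\ \max_i\zeta_i-\frac12
-K^{-2}\sum_i|\zeta_i| ,
$$
and the right side tends to infinity in probability as $K\to\infty$. Moreover,
for true values $\theta\le1/2$, Lemma \ref{lmA3}(a) shows that the distribution
of $(\eta_i)$ is within $CK^{-3/2}+o(1)$ of $\mathbf Q_0$ in total variation,
uniformly in $\theta$, with an absolute constant $C$.

{\em Choice of the blocks.} Suppose that $k-1$ blocks have been placed, and let
$\ell^{\rm old}$ be the log-likelihood of all their modes. It is continuous on
$\Theta$, and the corresponding distributions form a compact set in total
variation. So there is $M_k$ such that the oscillation of $\ell^{\rm old}$
exceeds $M_k$ with probability at most $1/k$, for every true value of $\theta$.
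Choose $K$, and then $n$ beyond the earlier blocks, so large that
$$
\PP\Big(\max_\Theta\ell_n-\max_{[-1,1/2]}\ell_n>M_k\Big)\ge1-\frac1k
\qquad\text{for all true values }\theta\le1/2 .
$$
For $N_k=n+K$ the log-likelihood of $u_1,\dots,u_{N_k}$ is
$\ell^{\rm old}+\ell_n$, up to a term that does not depend on the parameter.
Therefore $\PP(\widetilde\theta_{N_k}>1/2)\ge1-2/k$ for all $\theta\le1/2$.

Use this construction for odd $k$, and its mirror image under
$\theta\mapsto-\theta$ for even $k$. The odd blocks rule out consistency for
$\theta<1/2$, and the even blocks rule it out for $\theta>-1/2$.
\end{proof}

Part (1) of Theorem \ref{main} follows from Theorems \ref{th:dich} and
\ref{th:expl} and Corollary \ref{cor:N}. Parts (2) and (3) are Theorems
\ref{th:mle} and \ref{th:counter}.

The estimators involve $H$, but with continuous observations $H$ need not be
known in advance. The difference $u_1-w_1^H$ is continuously differentiable, so
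$H$ is determined with probability one by the dyadic quadratic variations of
$u_1$. One question that we leave open is whether Corollary \ref{cor:man} holds
for every equation of definite orders that satisfies \eqref{C}. In that
generality we have proved only $I_N\asymp\Psi_N^\circ$.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

We collect here the facts about fractional Brownian motion and Gaussian
likelihoods that were used above. The factorization in the first lemma is known
\cite{DU,X}. We derive it in a form that also gives the compactness statement.

\begin{lemma}\label{lmA1}
For every $H\in(0,1)$ there are $c_H>0$ and a bounded causal operator $S$ on
$L_2(0,T)$, with bounded causal inverse, such that $\mathcal IS$ maps white
noise to fractional Brownian motion. For every $\delta>0$ the operators
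$(S^{-1}-1)1_{[\delta,T]}$ and $(S^*-1)1_{[\delta,T]}$ are compact.
\end{lemma}

\begin{proof}
Let $\alpha=H-1/2$ and $\mathsf H_nf(t)=\int_0^1x^nf(tx)\,dx$, $n\ge0$. These
operators are causal, $\mathsf H_nt^k=t^k/(n+k+1)$, and
$\|\mathsf H_n\|\le1/(n+\frac12)$ by Minkowski's inequality. They commute,
since polynomials are dense. As $|\alpha|<1/2$, the product
$$
S=\prod_{n\ge0}(1-\alpha^2\mathsf H_n^2)^{-1}
$$
converges in norm, and so does the product of the inverses. Both $S-1$ and
$S^{-1}-1$ are norm limits of polynomials in the $\mathsf H_n$ without constant
term. The operators $\mathsf H_n1_{[\delta,T]}$ and
$\mathsf H_n^*1_{[\delta,T]}$ have bounded kernels. This proves causality and
compactness.

Let $I^\beta$ be the Riemann--Liouville integral of order $\beta$. By \cite{DU},
fractional Brownian motion is, up to a positive constant, the image of white
noise under the operator
$$
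K_H=I^1t^\alpha I^\alpha t^{-\alpha}\quad(\alpha\ge0),\qquad
K_H=I^{1+2\alpha}t^{-\alpha}I^{-\alpha}t^{\alpha}\quad(\alpha\le0),
$$
which is bounded from $L_2(0,T)$ to $C([0,T])$. Euler's product for the Gamma
function gives
$St^k=\Gamma(k+1-\alpha)\Gamma(k+1+\alpha)\Gamma(k+1)^{-2}\,t^k$. Using
$I^\beta t^z=\Gamma(z+1)\Gamma(z+1+\beta)^{-1}t^{z+\beta}$ we find, in both
cases,
$$
K_Ht^k=\frac{\Gamma(k+1-\alpha)}{(k+1+\alpha)\Gamma(k+1)}\,t^{k+1+\alpha}
=I^{1+\alpha}St^k .
$$
Hence $K_H=I^{1+\alpha}S$.
\end{proof}

For a Hilbert--Schmidt operator $K$, let $\kappa_i$ and $f_i$ be the eigenvalues
and orthonormal eigenvectors of $(K+K^*)/2$, and put
$q(K)=\sum_i\kappa_i(\xi(f_i)^2-1)$. The map $q$ is linear, and
$\E q(K)^2=2\sum\kappa_i^2\le2\|K\|_2^2$. If $K$ is causal, then $q(K)$ is the
It\^o integral $\sum_j\int_0^T(K\xi,h_j)\,dw_j$. For every Hilbert--Schmidt $K$
we have $\|K\xi\|^2=\|K\|_2^2+q(K^*K)$.

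\begin{lemma}\label{lmA2}
{\rm(a)} If $K=K^*\ne0$ and $s=\sqrt2\|K\|_2$, then
$$
\sup_x|\PP(q(K)\le sx)-\Phi(x)|\le C\|K\|/s .
$$
{\rm(b)} Let $0=\Psi_0\le\Psi_1\le\dots\to\infty$, $K_0=0$, and
$\|K_N-K_n\|_2^2\le C(\Psi_N-\Psi_n)$ for $n\le N$. Then $q(K_N)/\Psi_N\to0$
with probability one.
\end{lemma}

\begin{proof}
Part (a) is the Berry--Esseen inequality for independent summands, since
$\sum|\kappa_i|^3\le\|K\|s^2$.

For (b), note that $\E q(K)^4\le15(\E q(K)^2)^2$. So
$\E|q(K_N)-q(K_n)|^4\lesssim(\Psi_N-\Psi_n)^2$ for all $n\le N$. By M\'oricz's
maximal inequality \cite[Theorem 1]{Mo}, a bound of this form, with an exponent
greater than one on the right, implies
$\E\max_{n\le N}q(K_n)^4\lesssim\Psi_N^2$. Therefore
$\PP(\max_{\Psi_N\le2^k}|q(K_N)|>\delta2^k)\lesssim\delta^{-4}4^{-k}$, and the
Borel--Cantelli lemma applies.
\end{proof}

Let $\mathbf Q_\Delta$ be the centered Gaussian distribution with covariance
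$1+\Delta$, where $\Delta$ is symmetric and Hilbert--Schmidt and the spectrum of
$1+\Delta$ lies in a fixed compact subset of $(0,\infty)$.

\begin{lemma}\label{lmA3}
The measures $\mathbf Q_\Delta$ are equivalent, and the following hold.

{\rm(a)} The Hellinger affinity of $\mathbf Q_\Delta$ and $\mathbf Q_{\Delta'}$
equals $e^{-a}$, where $a\asymp\|\Delta-\Delta'\|_2^2$.

{\rm(b)} If $\|\Delta_n\|\to0$ and $\|\Delta_n\|_2$ is bounded, then under
$\mathbf Q_0$
$$
\ln(d\mathbf Q_{\Delta_n}/d\mathbf Q_0)
=\tfrac12q(\Delta_n)-\tfrac14\|\Delta_n\|_2^2+o_{\PP}(1).
$$

{\rm(c)} If $s\mapsto\Delta_s$ is Lipschitz in $\|\cdot\|_2$ on an interval,
then $\ln(d\mathbf Q_{\Delta_s}/d\mathbf Q_0)$ has a version continuous in $s$.
\end{lemma}

\begin{proof}
Let $\delta_i$ be the eigenvalues of $\Delta$. In the eigenbasis both
$\mathbf Q_\Delta$ and $\mathbf Q_0$ are product measures. Their affinity is
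$\prod_i(1+\delta_i)^{1/4}(1+\delta_i/2)^{-1/2}$. This gives equivalence and (a)
for $\Delta'=0$. The general case reduces to this one by the transformation
$(1+\Delta')^{-1/2}$. Further,
$$
\ln\frac{d\mathbf Q_\Delta}{d\mathbf Q_0}
=\frac12q\big(\Delta(1+\Delta)^{-1}\big)
+\frac12\sum_i\Big(\frac{\delta_i}{1+\delta_i}-\ln(1+\delta_i)\Big).
$$
Taylor's formula gives (b). In (c), the second term is continuous in $s$, and
Kolmogorov's criterion applies to the first.
\end{proof}

For a continuous function $y$ on a compact interval $J$ put
$$
[y]_J^2=\iint_{J\times J}\frac{|y(s)-y(s')|^2}{|s-s'|^{5/2}}\,ds\,ds' .
$$
The Garsia--Rodemich--Rumsey inequality \cite{GRR} gives
$|y(s)-y(s')|\le C|s-s'|^{1/4}[y]_J$ with an absolute constant. Averaging over a
subinterval of length $h$ that contains a point of maximum, we get for $y\ge0$
\begin{equation}\label{GRR}
\max_Jy\le\frac1h\int_Jy+Ch^{1/4}[y]_J,\qquad0<h\le|J| .
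\end{equation}
The last lemma is a special case of the results in \cite[Chapter I]{IK}.

\begin{lemma}\label{lmA4}
Let $y_N$ be continuous positive processes on compact intervals whose endpoints
tend to $\pm\infty$, with $y_N(0)=1$ and
$$
\E y_N(x)\le e^{-cx^2},\qquad\E|y_N(x)-y_N(x')|^2\le C|x-x'|^2 .
$$
Suppose that $2\ln y_N(x)=x\zeta_N-x^2/2+o_{\PP}(1)$ for each $x$, where
$\zeta_N\to\mathcal N(0,1)$ in distribution. If $x_N$ maximizes $y_N$, then
$x_N-\zeta_N\to0$ in probability and all moments of $x_N$ converge to those of
$\mathcal N(0,1)$.
\end{lemma}

\begin{proof}
If $J$ is a unit interval at distance $r$ from the origin, then \eqref{GRR} with
$h=e^{-4cr^2/5}$ gives $\E\max_Jy_N\lesssim e^{-cr^2/5}$. Summing over such
intervals,
$$
\PP(|x_N|\ge r)\le\E\sup_{|x|\ge r}y_N(x)\lesssim e^{-c'r^2}.
$$
By Kolmogorov's criterion, $y_N$ is tight in $C([-r,r])$ for every $r$. So the
expansion of $2\ln y_N$ holds uniformly on compact sets, in probability.
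Comparing its values at $x_N$ and at $\zeta_N$ gives
$(x_N-\zeta_N)^2=o_{\PP}(1)$. The tail bound gives uniform integrability of all
powers of $x_N$.
\end{proof}

\end{document}
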